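# The Bashicu matrix system measures second-order arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $K\ge1$, the Bashicu matrices with at most $K+1$ rows have as order type the proof-theoretic ordinal of $\Pi^1_K\text{-}\mathsf{CA}_0$. Hence the whole system has the ordinal of full second-order arithmetic $\mathsf Z_2$, and its termination is unprovable in $\mathsf Z_2$. We also obtain lower bounds for Carlson's pure patterns of resemblance of every finite order.

## 1. Introduction

The Bashicu matrix system (BMS, version BM4), due to BashicuHyudora, is a rewriting system on finite arrays of natural numbers. Let $b_N$ be the order type of its standard arrays with at most $N$ rows. For a theory $\mathsf T$, let $|\mathsf T|$ be the supremum of the order types of its provable recursive well-orders.

**Previous results.** Hunter [H] proved that BMS is well-ordered. The values $b_1=\varepsilon_0$ and $b_2=|\Pi^1_1\text{-}\mathsf{CA}_0|$ come from earlier work in the googology community; see [H, §1]. For three or more rows I know only of informal estimates of the order type. Hunter leaves open whether BMS is large enough for an ordinal analysis of $\mathsf Z_2$ [H, §3].

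Following Rathjen's analysis of parameter-free $\Pi^1_2$-comprehension [R], Arai [A] described $|\mathsf Z_2|$ by collapsing functions as $\psi_\Omega(\mathbb I_\omega)$. Towsner [T] has a different approach to $\mathsf Z_2$. Neither considers BMS.

**New results.**

**Theorem A.** For every $K\ge1$,
$$b_{K+1}=|\Pi^1_K\text{-}\mathsf{CA}_0|.$$
Consequently BMS has order type $|\mathsf Z_2|$.

In particular, the three-row ("trio sequence") system has exactly the ordinal of $\Pi^1_2\text{-}\mathsf{CA}_0$. Combined with [A, Theorem 1.4], Theorem A identifies the order type of BMS with $\psi_\Omega(\mathbb I_\omega)$.

Let $S_N=(0,\dots,0)(1,\dots,1)$ be the two-column array with $N$ rows. An array *terminates* if no infinite sequence of expansions starts from it.

**Corollary B.** $\Pi^1_K\text{-}\mathsf{CA}_0$ proves termination of each standard array below $S_{K+2}$, but not of $S_{K+2}$. The theory $\mathsf Z_2$ proves termination of each standard array, but does not prove that all standard arrays terminate.

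Carlson's structure $\mathcal R_N=(\mathrm{Ord};\le,\le_1,\dots,\le_N)$ is defined recursively: $\alpha\le_j\beta$ means that its restriction to $\alpha$ is a $\Sigma_j$-elementary substructure of its restriction to $\beta$ [C, W]. Let $\kappa_N$ be the least ordinal below which $\mathcal R_N$ has arbitrarily long finite $<_N$-chains. Carlson and Wilken [CW] showed that $\kappa_2=|\Pi^1_1\text{-}\mathsf{CA}_0|$. Wilken [W, §1] suggested that pure patterns of all finite orders might just suffice for the theories of $\Pi_m$-reflection. Order three already goes beyond those theories:

**Theorem C.** For every $K\ge1$, $\kappa_{K+1}\ge|\Pi^1_K\text{-}\mathsf{CA}_0|$.

No upper bound for $\kappa_N$ is claimed.

**Method.** The lower bound has a parallel in Arai's analysis [A]. He stratifies collection into finitely many levels of stability, each reflecting statements about the lower levels, and eliminates them by formally collapsing a configuration while fixing what lies below it. Here each assertion of level $k$ is backed by a finite configuration. A counterexample causes that configuration to be copied, and the copy inherits only the links of level below $k$ from the place where the counterexample was found. Expansion in row $k$ of BMS performs exactly this operation.

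Correcting default answers comes from the $\varepsilon$-substitution method [Ac], and discarding later answers from bar recursion [Sp]. Reading only an initial part of an input is also central in [T]. The upper bound adapts Buchholz's method for hydras [B], with $\beta_K$-models in place of inductive definitions.

## 2. Arrays

An array is a finite sequence of equal-length columns of natural numbers. Rows are numbered from $0$, and zero rows at the bottom are ignored. Write $x_j$ for the entry of column $x$ in row $j$.

Write $x<_{-1}y$ if $x$ precedes $y$. The *$j$-parent* of $y$ is the last $x$, if there is one, with $x<_{j-1}y$ and $x_j<y_j$. The *$j$-ancestor* relation $<_j$ is the transitive closure of the $j$-parent relation.

Let $A$ be nonempty with last column $c$. If $c$ has no $0$-parent, the *expansion* $A[n]$ deletes $c$. Otherwise let $k$ be largest such that $c$ has a $k$-parent $r$. Write $A=GBc$, where the block $B$ starts with $r$. Then
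$$A[n]=GB^0B^1\cdots B^n,$$
where the copy $x^t\in B^t$ of $x\in B$ has entries
$$x^t_j=\begin{cases}x_j+t(c_j-r_j)&\text{if }j<k\text{ and }r\le_jx,\\ x_j&\text{otherwise.}\end{cases}$$

The *standard* arrays are those obtained from some $S_N$ by finitely many expansions. Hunter [H] proves that reachability by expansions well-orders them and agrees with the lexicographic order. Let $o(A)$ be the order type of the predecessors of $A$. Then
$$o(A)=\sup_n\,(o(A[n])+1)\quad(A\ne\emptyset),\qquad b_N=o(S_{N+1}).$$

Since $A[0]$ deletes the last column, initial segments of standard arrays are standard. Also $S_{N+1}[n]=(0,\dots,0)(1,\dots,1)\cdots(n,\dots,n)$, with $N$ rows. In this array any two columns are related by $<_j$ for every $j<N$.

The next lemma is a form of [H, Lemma 2.5].

**Lemma 1.** In $A[n]$ the columns of $GB^0$ keep their parents. Let $x\in B$ and $1\le t\le n$.

(a) Suppose $x\ne r$ or $j\ge k$. If $x$ has $j$-parent $p$, then $x^t$ has $j$-parent $p^t$ when $p\in B$, and $p$ when $p\in G$. If $x$ has no $j$-parent, neither has $x^t$.

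(b) If $j<k$, the $j$-parent of $r^t$ is $p^{t-1}$, where $p\in B$ is the $j$-parent of $c$.

In particular $x$ and $x^t$ have the same $j$-ancestors in $G$.

*Proof.* Induct on $j$, and call $(j-1)$-ancestors *candidates*. By the induction hypothesis (trivially for $j=0$), the candidates of $x^t$ are, from right to left:

- the $t$-th copies of the candidates of $x$ in $B$;
- if $j\le k$ and $r\le_{j-1}x$, all earlier copies of the candidates of $c$ in $B$;
- the candidates of $x$ in $G$.

Suppose $x$ has $j$-parent $p\in B$. Then $p$ is a $j$-ancestor of $x$ and of all candidates between $p$ and $x$. So these columns and $p$ are all raised equally in row $j$, and $x^t$ has $j$-parent $p^t$.

In the other cases of (a), $x_j$ is not raised. Candidates of the first kind have entries $\ge x_j$. If the second kind occurs, then $r<_jc$, so those candidates have entries $\ge r_j\ge x_j$. Hence the search for a parent passes to $G$ and has the same outcome as for $x$.

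For (b), the candidates of $c$ from $p$ onward are raised by $(t-1)(c_j-r_j)$ in $B^{t-1}$, while $r^t_j=c_j+(t-1)(c_j-r_j)$. ∎

## 3. Linked trees

Fix $K\ge1$ for Sections 3–7.

A *linked tree* is a finite ordered rooted tree with a set of *links* $(x,y,j)$, where $x$ is a proper ancestor of $y$ and the *level* $j$ satisfies $0\le j\le K$. Every edge carries a link of level $0$. Write $x<_jy$ if a chain of links of levels $\ge j$ leads from $x$ to $y$. Nodes are listed in preorder, so the *last node* ends the rightmost branch.

A *realization* of a linked tree $H$ in an array is an increasing map from nodes to columns that sends each link of level $j$ to a $j$-ancestor pair. Let $\|H\|$ be the least $o(A)$ such that $A$ is standard and realizes $H$. The array $S_{K+2}[n]$ realizes $H$ for large $n$, so
$$\|H\|<b_{K+1}.\tag{1}$$

A copy of a subtree carries copies of all links ending in it. Internal links move to the copy, and links from outside keep their origin.

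**Lemma 2.** Let $z$ be the last node of $H$.

(a) Deleting subtrees, or links other than the obligatory ones, does not increase $\|H\|$.

(b) Suppose the parent $x$ of $z$ is not the root. Deleting $z$ and then replacing the subtree at $x$ by any positive number of adjacent copies lowers $\|H\|$.

(c) Suppose $x<_kz$ with $k\ge1$. Replace $z$ by a copy, with root $x'$, of the subtree at $x$ without $z$. Replace each link $(a,z,j)$ by $(a,x',\min(j,k-1))$. This lowers $\|H\|$.

*Proof.* Part (a) is clear. For (b), put $k=0$. Take a least standard array $A$ realizing $H$, and identify nodes with their columns. Then $z$ is the last column.

Suppose the expansion of $A$ uses a row above $k$, or uses row $k$ with $r\ne x$. Replace $A$ by the initial segment $GBr^1$ of $A[1]$. Only the last column changes. By Lemma 1 it keeps its $j$-ancestors for $j<k$, and $x$ is still one of its $k$-ancestors. The new array is standard and smaller.

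After finitely many such replacements, the expansion uses row $k$ and $r=x$. By Lemma 1, a suitable $A[n]$ then realizes the new tree. ∎

Let $X^{+p}$ be the tree $X$ with $p$ leaves appended as last children of its root. Parts (b) and (a) give the following rule.

> **(∗)** Suppose $X^{+1}$ is a proper subtree containing the last node. Replacing it by $X$ followed by any number of sibling leaves lowers $\|H\|$.

Sections 4–6 prove the lower bound in Theorem A in the following form.

**Proposition 3.** Let $U\subseteq\mathbb N^{<\omega}$ be a nonempty primitive recursive tree. If $\Pi^1_K\text{-}\mathsf{CA}_0$ proves that $U$ has no infinite path, then $U$ has rank less than $b_{K+1}$.

Fix such a $U$.

## 4. A finite inconsistent set of axioms

Write $f[x]$ for the code of $\langle f(0),\dots,f(x-1)\rangle$. Formulas of *level* $0$ have the form
$$\forall x\,\theta(x,\bar a,f_1[x],\dots,f_r[x])$$
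with $\theta$ primitive recursive. Formulas of level $k+1$ have the form
$$\neg\exists y{>}0\,\exists g\,\psi,$$
where $\psi$ has level $k$, $y$ is a number variable and $g$ is a function variable. If $\varphi$ is the latter formula, $\varphi(y,g)$ denotes the corresponding instance of $\psi$. A true instance is thus a counterexample to $\varphi$.

We use the following *names* for functions: $\mathsf h$, of rank $0$, and $\mathrm{sec}(i,p)$ and $\mathrm{wit}(i,n)$, of rank $i$, for $i\ge1$ and $p,n\in\mathbb N$. A *sentence* is a formula of level $\le K$ with numbers and names substituted for its free variables.

We identify expressions with their codes, chosen so that an expression containing $\mathrm{wit}(i,n)$ has code greater than $n$. Let $\mathrm{sub}(p,x)$ be a total function that substitutes $x$ for the free number variable of $p$.

Let $k_i\in\{1,\dots,K\}$ be congruent to $i$ modulo $K$. An *$i$-question* is a sentence of level $k_i$ whose names have rank less than $i$.

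Consider the one-sorted language with a symbol for every function $\mathbb N^r\to\mathbb N$ and three further symbols $D,V,F$. For an $i$-question $n$, define the term
$$\mathrm{ans}(i,n)=\begin{cases}n&\text{if }D(i,n)=0,\\ n\big(D(i,n),\mathrm{wit}(i,n)\big)&\text{otherwise.}\end{cases}$$
So the answer asserts either the question or a counterexample to it. For a level-$0$ sentence $\varphi$ with names $t_1,\dots,t_r$, let $\varphi^x$ be $\theta(x,\bar a,V(t_1,x),\dots,V(t_r,x))$.

The universal theory $\Theta$ contains all true universal sentences not involving $D,V,F$. For each $m$ it also contains the axioms below. In them $1\le i,j\le m$, $n$ is an $i$-question, $n'$ is a $j$-question, $t$ is a name of rank $\le m$, and $y>0$. Statements involving $\varphi^x$ are schemes, with one axiom for each underlying level-$0$ formula.

- **(A1)** $V(t,x)$ codes a sequence of length $x$, and it is an initial segment of $V(t,x')$ when $x\le x'$. The last entry of $V(\mathrm{sec}(i,p),x+1)$ is $D(i,\mathrm{sub}(p,x))$.
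- **(A2)** $V(\mathsf h,x)\in U$. If $\varphi=\mathrm{ans}(i,n)$ has level $0$, then $\varphi^x$ holds.
- **(A3)** If $\varphi=\mathrm{ans}(i,n)$ has level $1$, then $\varphi(y,t)^{F(i,n,y,t)}$ fails.
- **(A4)** If $\varphi=\mathrm{ans}(i,n)$ has level $\ge2$, then $\varphi(y,t)\ne\mathrm{ans}(j,n')$.

**Lemma 4.** $\Theta$ is inconsistent.

*Proof.* Suppose it has a model. The language contains Skolem functions for arithmetic, so the numerical part is an elementary extension of $\mathbb N$. By (A1), each name $t$ of standard rank determines a function $f_t$ with $f_t[x]=V(t,x)$. Let function quantifiers range over these functions. We consider only standard indices $i$, and sentences with a standard underlying formula and names of standard rank.

Every answer is true, by induction on its level. Levels $0$ and $1$ are given by (A2) and (A3). Suppose an answer $\varphi$ of level $\ge2$ has a true instance $n'=\varphi(y,t)$. This is a $j$-question for some standard $j$, and (A4) gives $D(j,n')\ne0$. By induction $\mathrm{ans}(j,n')$ is true. It is a counterexample to $n'$, a contradiction.

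Hence $D(i,n)=0$ exactly when the question $n$ is true, and otherwise $D(i,n)$ is the number component of a counterexample.

Take as sets the zero sets of the $f_t$. The names $\mathrm{sec}(i,p)$ give comprehension for formulas of levels $1,\dots,K$. All initial segments of the $f_t$ are coded by numbers. Therefore set induction holds, and every $\Pi^0_1$ formula has the form $\forall x\,R(\bar a,\bar f[x])$ with $R$ primitive recursive. This is equivalent to the level-$1$ formula
$$\neg\exists y{>}0\,\exists g\,\forall x\,\big(x+1=y\to\neg R(\bar a,\bar f[x])\big).$$
So we have a model of $\mathsf{ACA}_0$.

The graph of each $f_t$ is a set. Conversely, suppose the graph of $f$ is a set. Write $\neg\exists y{>}0\,(f(x)=y)$ as a level-$1$ formula $p$ with the same variable $y$. Then $f=f_{\mathrm{sec}(i,p)}$ for a suitable $i$. So function quantifiers have their usual meaning.

By Kleene's normal form theorem in $\mathsf{ACA}_0$ [Si, §V.1], every $\Pi^1_K$ formula is equivalent to one of level $K$. We thus have a model of $\Pi^1_K\text{-}\mathsf{CA}_0$ in which $f_{\mathsf h}$ is a path through $U$. This is impossible. ∎

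By Herbrand's theorem, some finite set $\Delta$ of closed instances of axioms of $\Theta$ has no model. Fix $\Delta$, and fix $m\ge1$ large enough for all its members.

## 5. Stacks of corrections

Fix an arbitrary function $h:\mathbb N\to\mathbb N$.

### Stacks

A *stack* is a finite nonempty sequence of distinct objects called *frames*. A frame $u$ has the following data.

- A *type* $i\in\{1,\dots,m+1\}$. If $i\le m$, its *level* is $k(u)=k_i$.
- If $i>1$, a *base*, which is an earlier frame of type $i-1$.
- A *table* $w_u$, which is a finite partial function on $i$-questions. It is empty if $i=m+1$.

A *reference* is either $\mathsf h$ or a pair $(s,p)$ of a frame and a number. A *certificate* is a pair $(s,n)$, where $s$ has some type $i\le m$ and $n$ is an $i$-question outside $\operatorname{dom}w_s$. The level of this certificate is $k(s)$.

An entry $w_u(n)=(y,g,c)$ records an alleged counterexample to $n$. Here $y>0$, $g$ is a reference, and $c$ is a certificate of level $k(u)-1$, omitted when $k(u)=1$. Both $g$ and $c$ mention only frames earlier than $u$.

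We regard a stack as a linked path. Each frame receives a link of level $K$ from its base, if it has one. Each non-initial frame $u$ of type $\le m$ receives a link of level $k(u)-1$ from its immediate predecessor.

### Meaning of references

Let $d_s(n)$ be the first component of $w_s(n)$, or $0$ if there is no entry. The reference $(s,p)$ denotes the function $x\mapsto d_s(\mathrm{sub}(p,x))$. Its initial segment of length $x$ is *visible at time $l$* if $\mathrm{sub}(p,z)<l$ for all $z<x$. The reference $\mathsf h$ denotes $h$, and $h[x]$ is visible at time $l$ if $x\le l$.

A level-$0$ sentence with references in place of names is *refuted at time $l$* if its matrix fails at some $x$ for which all the initial segments involved are visible at time $l$.

Let $u$ have type $i$, with iterated bases $u_{i-1},\dots,u_1$. Translate names of rank $<i$ into references as follows:

- $\mathsf h_u=\mathsf h$;
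- $\mathrm{sec}(j,p)_u=(u_j,p)$;
- $\mathrm{wit}(j,n)_u$ is the second component of $w_{u_j}(n)$, or $\mathsf h$ if there is no entry.

Write $\varphi_u$ for the resulting translation of a sentence $\varphi$.

A stack is *$l$-sound* if $h[l]\in U$ and every entry $w_u(n)=(y,g,c)$ satisfies the following.

- **(S1)** If $k(u)=1$, then $n_u(y,g)$ is not refuted at time $l$.
- **(S2)** If $k(u)>1$ and $c=(s,n')$, then $n'_s=n_u(y,g)$ and $s<_{k(u)-1}u$.

An $l$-sound stack is $l'$-sound for every $l'\le l$.

### The procedure

Let the last frame $v$ of a stack $\pi$ have type $m+1$, with iterated bases $u_m,\dots,u_1$. Interpret $D(i,n)$ as $d_{u_i}(n)$. If $\mathrm{ans}(i,n)$ has positive level, define its certificate $c(i,n)$ to be $(u_i,n)$ when $n\notin\operatorname{dom}w_{u_i}$, and the third component of $w_{u_i}(n)$ otherwise.

We describe a procedure that uses two kinds of operation.

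- **Wait$(b)$** is complete at time $l$ if $b\le l$. Afterwards the procedure may consult $h$ and all tables at arguments below $b$.
- **A challenge** to a certificate $(s,n)$ proposes an entry $(y,g,c)$ for $n$. It is complete at time $l$ if $k(s)=1$ and $n_s(y,g)$ is refuted at time $l$. It then returns the least $x$ at which the matrix fails. If $k(s)>1$, it never completes.

Every challenge to $(s,n)$ is preceded by Wait$(n+3)$.

The procedure evaluates the closed terms of $\Delta$ in a fixed order, subterms first. Numerical symbols have their true meanings. The other symbols are evaluated as follows, with value $0$ outside the ranges specified.

- For $D(i,n)$ with $1\le i\le m$: perform Wait$(n+1)$ and return $d_{u_i}(n)$.
- For $V(t,x)$ with $t$ of rank $\le m$: wait until $t_v$ is known, wait until its initial segment of length $x$ is visible, and return that segment.
- For $F(i,n,y,t)$ with arguments in the ranges of the axioms: perform Wait$(n+1)$. If $\mathrm{ans}(i,n)$ has level $1$, challenge $c(i,n)$ with $(y,t_v)$ and return the result.

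Equal arguments give equal values. So if all terms get evaluated, some member of $\Delta$ is false. Take the first. If it is an instance of (A4), challenge $c(i,n)$ with $(y,t_v,c(j,n'))$. Otherwise halt.

The number of operations is bounded by a constant $q$ depending only on $\Delta$. At time $l$ the procedure has either halted or is *stuck* at its first incomplete operation. Its behaviour up to that point depends only on $h[l]$, the types and bases, and the tables below $l$. Completed operations remain complete, with the same results, at later times.

Suppose the procedure is stuck at a challenge to $(s,n)$ with entry $(y,g,c)$. Let $\pi^*$ extend $\pi$ by a new frame $u$ with the same type and base as $s$, and with table
$$w_u=(w_s{\restriction}n)\cup\{n\mapsto(y,g,c)\}.$$

**Lemma 5.** If $\pi$ is $l$-sound, the procedure is stuck at time $l$. If it is stuck at a challenge to $(s,n)$, then $s<_{k(s)}v$ and $\pi^*$ is $l$-sound.

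*Proof.* We have $u_i<_Kv$ for each $i$. Together with (S2), this shows that whenever $c(i,n)=(s,n')$,
$$n'_s=\mathrm{ans}(i,n)_v\quad\text{and}\quad s<_{k(s)}v.\tag{2}$$

Suppose all terms have been evaluated by time $l$. The numerical axioms and the instances of (A1) hold by construction. The instances of (A2) hold by soundness, and those of (A3) by (2). So the false instance belongs to (A4), and the resulting challenge never completes.

Now consider $\pi^*$, and put $k=k(s)$. We have $s<_kv<_{k-1}u$. The frames $s$ and $u$ translate names identically, so the entries inherited from $s$ still satisfy (S1) and (S2).

If $k=1$, the new entry satisfies (S1) because the challenge is incomplete. If $k>1$, it satisfies (S2) by the failure of (A4), by (2) applied to both certificates, and by $v<_{k-1}u$. ∎

## 6. The descent

If the last frame $u$ of $\pi$ has type $i\le m$, let $\pi^+$ extend $\pi$ by a frame of type $i+1$ with base $u$ and empty table.

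We define a tree $T(\pi,l)$ whose root is the last frame $u$ of $\pi$. It hangs from the path $\pi$, and each frame in it receives the links it has in its stack. The recursion is on $l$ and, for fixed $l$, downward on the type of $u$.

**Type $\le m$.** The immediate subtrees of $u$ are
$$T(\pi^+,n)\qquad(n<l,\ n\notin\operatorname{dom}w_u),$$
in increasing order of $n$, followed by $T(\pi^+,l)^{+1}$.

**Type $m+1$.** If the procedure has halted at time $l$, then $u$ has no children. Otherwise, suppose it is stuck at its $e$-th operation. The immediate subtrees of $u$ are $q-e$ *reserves*, followed by a tree $C(\pi,l)$.

- A reserve is a path of three nodes whose first node receives a link of level $K$ from $u$.
- If the operation is Wait$(b)$, then $C(\pi,l)$ is a node with $b-l$ leaves as children.
- If it is a challenge, then $l\ge3$ and $C(\pi,l)=T(\pi^*,l-1)$.

**Lemma 6.** The tree $T(\pi,l)$ depends on $h$ only through $h[l]$.

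Moreover, let $\iota$ map the frames of $\pi$ injectively to those of a stack $\rho$, sending last frame to last frame and preserving types and bases. Suppose that $\iota$ transforms $w_s{\restriction}l$ into $w_{\iota s}{\restriction}l$ for every frame $s$ of $\pi$. Then renaming by $\iota$ transforms $T(\pi,l)$ into $T(\rho,l)$, apart from the links ending at the root.

*Proof.* Follow the recursion. The map $\iota$ extends to $\pi^+\to\rho^+$. At type $m+1$, the two procedures consult corresponding data below $l$, so both halt or both are stuck at corresponding operations. A challenge to $(s,n)$ has $n<l$, so $\iota$ extends to $\pi^*\to\rho^*$. No value of $h$ outside $h[l]$ is consulted. ∎

Write $\pi_s$ for the initial segment of $\pi$ ending at $s$. A linked tree $H$ is a *$(\pi,l)$-position* if the following hold.

1. The linked path $\pi$ is an initial part of the rightmost branch of $H$.
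2. The subtree at the last frame of $\pi$ is $T(\pi,l)$.
3. For every other frame $s$ of $\pi$ of type $\le m$, the immediate subtrees of $s$ to the left of that branch begin with the trees $T(\pi_s^+,n)$ for $n\le l$, $n\notin\operatorname{dom}w_s$, in increasing order of $n$.

Condition 3 remains true when $l$ is decreased.

**Lemma 7.** Let $\pi$ be $(l+1)$-sound and let $H$ be a $(\pi,l)$-position. For every $p\ge0$, replacing $T(\pi,l)$ by $T(\pi,l+1)^{+p}$ lowers $\|H\|$.

*Proof.* Induct on $l$ and, for fixed $l$, downward on the type of the last frame.

**The last frame $u$ has type $\le m$.** Put $X_n=T(\pi^+,n)$. The last immediate subtree of $u$ is $X_l^{+1}$. By Lemma 2(b), replace it by two copies of $X_l$ if $l\notin\operatorname{dom}w_u$, and by one copy otherwise. The result is a $(\pi^+,l)$-position.

By induction, replace the last $X_l$ by $X_{l+1}^{+2}$. By (∗), replace that by $X_{l+1}^{+1}$ followed by $p$ leaves. The subtree at $u$ is now $T(\pi,l+1)^{+p}$.

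**The last frame $v$ has type $m+1$.** By Lemma 5 the procedure is stuck at times $l$ and $l+1$, say at operations $e\le e'$. By (∗), it suffices to turn the immediate subtrees of $v$ into $q-e'$ reserves followed by $C(\pi,l+1)^{+1}$, without increasing $\|H\|$.

*Case 1: $e'=e$.* For a wait, $C(\pi,l)$ already equals $C(\pi,l+1)^{+1}$. For a challenge, $H$ is a $(\pi^*,l-1)$-position and $\pi^*$ is $l$-sound. By induction, replace $T(\pi^*,l-1)$ by $T(\pi^*,l)^{+1}$.

*Case 2: $e'>e$.* Delete $C(\pi,l)$ and all but $q-e'+1$ reserves. Let $z$ be the first node of the last remaining reserve.

If operation $e'$ is a wait, apply Lemma 2(b) at the end of this reserve. This gives $z$ any desired positive number of leaves, and we are done.

Otherwise operation $e'$ challenges some $(s,n)$, with $n+2\le l$. Let $u$ be the new frame of $\pi^*$, and put $k=k(s)$. By Lemma 5, $\pi^*$ is $(l+1)$-sound and $s<_kv<_Kz$.

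Delete the two descendants of $z$ and apply Lemma 2(c) with $x=s$. Identify the root of the copy with $u$. It has a link of level $k-1$ from $v$, and one of level $K$ from the base of $s$ if there is a base. These are the links required in $\pi^*$. Delete the superfluous ones.

By condition 3 and Lemma 6, the first immediate subtrees of $u$ are
$$T((\pi^*)^+,n')\qquad(n'\le n,\ n'\notin\operatorname{dom}w_s).$$
Here Lemma 6 is applied to the map $\pi_s^+\to(\pi^*)^+$ that fixes the frames before $s$, sends $s$ to $u$, and matches the last frames. Its hypothesis holds because $w_u{\restriction}n=w_s{\restriction}n$.

Since $(s,n)$ is a certificate, the displayed list ends with $n'=n$. Delete all later subtrees of $u$. Since $n\in\operatorname{dom}w_u$, we now have a $((\pi^*)^+,n)$-position.

By induction at $n<l$, replace the last subtree of $u$ by $T((\pi^*)^+,n+1)^{+1}$. The subtree at $u$ becomes $T(\pi^*,n+1)$. Now apply the induction hypothesis to $\pi^*$ at times $n+1,\dots,l-1$, taking $p=1$ at the last step and $p=0$ before it. There is at least one step, because $n+2\le l$. The result is $T(\pi^*,l)^{+1}=C(\pi,l+1)^{+1}$. ∎

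*Proof of Proposition 3.* Let $\pi_0$ consist of one frame of type $1$ with empty table. For $\sigma\in U$ of length $l$, put $H_\sigma=T(\pi_0,l)$, computed with any $h$ extending $\sigma$. This is well defined by Lemma 6.

By Lemma 7, $\|H_\tau\|<\|H_\sigma\|$ whenever $\tau\in U$ immediately extends $\sigma$. So the rank of $U$ is at most $\|H_\emptyset\|$, which is less than $b_{K+1}$ by (1). ∎

Given a provable recursive well-order, apply Proposition 3 to its tree of descending sequences, with witnessing computations attached. This gives
$$|\Pi^1_K\text{-}\mathsf{CA}_0|\le b_{K+1}.\tag{3}$$

## 7. The upper bound

A set $M\subseteq\mathbb N$ codes the $\omega$-model whose members are the sections $(M)_n$. It is a *$\beta_K$-model* if $\Sigma^1_K$ statements with parameters in $M$ are absolute to $M$. Such a model satisfies $\mathsf{ACA}_0$.

Let $\mathsf B_K$ be $\mathsf{ACA}_0$ plus "every set belongs to a coded $\beta_K$-model". We use two results from [Si]:

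- $\mathsf B_K$ is equivalent to strong $\Sigma^1_K\text{-}\mathsf{DC}_0$ (Theorem VII.7.4).
- Strong $\Sigma^1_K\text{-}\mathsf{DC}_0$ is $\Pi^1_4$-conservative over $\Pi^1_K\text{-}\mathsf{CA}_0$ (§VII.6).

It therefore suffices to prove termination of each array with $K+1$ rows in $\mathsf B_K$.

### A game on forests

A *forest* here is a finite ordered forest in which each node $z$ has a list of at most $K$ *pointers* $p_1(z),\dots,p_k(z)$. Each pointer is either a proper ancestor of $z$ or a subset of $\mathbb N$, called a *label*.

Let $z$ be the last node of a forest $P$, and let it have $k$ pointers. Write $P^-$ for $P$ without $z$. If $k\ge1$ and $C$ is a tree, let $P[C]$ be the result of replacing $z$ by a copy of $C$. The root of this copy receives $p_1(z),\dots,p_{k-1}(z)$ as its first $k-1$ pointers and keeps any further pointers it has.

The *successors* of a nonempty forest $P$ are given by four rules.

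- **(M0)** Pass to $P^-$.
- **(M1)** If $k=0$ and $z$ has a parent $x$, delete $z$ and replace the subtree at $x$ by any positive number of adjacent copies.
- **(M2)** If $k\ge1$ and $p_k(z)$ is a node, let $X$ be the subtree at that node. Put $C_0=X^-$ and $C_{t+1}=X[C_t]$. Replace $X$ by any $C_t$.
- **(M3)** If $k\ge1$ and $p_k(z)$ is a label $L$, pass to $P[C]$ for any tree $C$ coded in $L$ such that $L\models\mathrm{Good}_k(C)$.

In copies, pointers leaving the copied subtree keep their targets. A forest is *good* if no infinite sequence of successors starts from it. For $1\le k\le K$, define recursively:

- $\mathrm{Good}_k(C)$: for all $L_1,\dots,L_{k-1}$ with each $L_j$ being $j$-correct, overwriting the first $k-1$ pointers of the root of $C$ by these labels gives a good tree.
- $L$ is *$k$-correct*: every tree $C$ coded in $L$ with $L\models\mathrm{Good}_k(C)$ satisfies $\mathrm{Good}_k(C)$.

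These definitions are self-referential, but (M3) mentions goodness only relativized to a coded model. To make them precise, let $\Upsilon$ be a universal $\Pi^1_1$ formula, and read "$Q$ is good" inside (M3) as $\Upsilon(e,e,Q)$. The successor relation is then arithmetical, so the absence of infinite sequences from $P$ is a $\Pi^1_1$ formula $\Gamma(e,P)$. Choose $e_0$ such that $\mathsf{ACA}_0$ proves $\Gamma(e,P)\leftrightarrow\Upsilon(e_0,e,P)$, and put $e=e_0$.

Thus goodness is $\Pi^1_1$. By induction, $\mathrm{Good}_k$ and $k$-correctness are $\Pi^1_k$.

Call a list of labels $\bar L=(L_1,\dots,L_d)$, with $d\le K$, *correct* if each $L_j$ is $j$-correct. The following facts are provable in $\mathsf{ACA}_0$.

- **(G1)** A forest is good if and only if all its successors are good.
- **(G2)** A finite concatenation of good forests is good. Indeed, an infinite sequence of moves eventually acts on just one of the parts.
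- **(G3)** A single node with a correct list of labels is good. Indeed, by correctness of its last label, any tree $C$ allowed by (M3) really satisfies $\mathrm{Good}_k(C)$. By correctness of the other labels, the resulting successor is good.

Let $M$ be a coded model of $\mathsf{ACA}_0$. By diagonalization, $M$ is not a member of itself. Suppose every label of $P$ is $M$ or a member of $M$, and let $\bar L$ be a list of members of $M$. Form the tree $\langle\bar L,P\rangle$ by giving $P$ a new root with pointers $\bar L$ and redirecting every pointer $M$ to that root. This tree has a code in $M$.

**Lemma 8** ($\mathsf{ACA}_0$). If $P$ is good, then
$$M\models\text{“}\langle\bar L,P\rangle\text{ is good for every correct list }\bar L\text{”}.$$

*Proof.* The forests whose labels are $M$ or members of $M$ can be indexed by numbers, and they are closed under successors. The conclusion is arithmetical in $M$ and the index. We may therefore assume it for all successors of $P$: if every counterexample had a successor that is a counterexample, choosing least indices would give an infinite sequence.

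Fix $\bar L$ correct in $M$, and put $Q=\langle\bar L,P\rangle$. If $P$ is empty, apply (G3) in $M$. Otherwise, by (G1), it suffices to show that every successor of $Q$ is good in $M$. Let $z$ be the last node of $P$.

*Case 1: $z$ is a root of $P$ and has no pointers.* The successors of $Q$ are concatenations of copies of $\langle\bar L,P^-\rangle$. Apply the induction hypothesis and (G2).

*Case 2: the last pointer $p_k(z)$ is $M$.* The successors of $Q$ are the trees $C_t=\langle\bar L,P_t\rangle$, where $P_0=P^-$ and $P_{t+1}=P[C_t]$. We claim that every $P_t$ is a successor of $P$. This is clear for $t=0$.

Suppose it holds for $t$, so that the induction hypothesis applies to $P_t$. Overwriting the first $k-1$ members of a correct list by a correct list gives a correct list. Hence $M\models\mathrm{Good}_k(C_t)$, and (M3) makes $P_{t+1}$ a successor of $P$.

This proves the claim. By the induction hypothesis, every $C_t$ is good in $M$.

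*Case 3: otherwise.* Every successor of $Q$ is $\langle\bar L,P'\rangle$ for a successor $P'$ of $P$ under the same rule. For (M3), note that satisfaction of a fixed formula in a member of $M$ is absolute to $M$. Apply the induction hypothesis. ∎

**Lemma 9.** For each natural number $n$, $\mathsf B_K$ proves that every forest of height $\le n$ whose labels are $j$-correct for all $j\le K$ is good.

*Proof.* Use induction on $n$ outside the theory, starting from the empty forest. By (G2) it suffices to treat a tree $Q$.

Choose a $\beta_K$-model $M$ containing the labels of $Q$. It is $j$-correct for all $j\le K$, because $\mathrm{Good}_j$ is $\Pi^1_j$. Write $Q=\langle\bar L,P\rangle$, using $M$ to label the pointers to the root. By induction, $P$ is good.

By absoluteness, $\bar L$ is correct in $M$. By Lemma 8, $Q$ is good in $M$. By absoluteness again, $Q$ is good. ∎

An array with $K+1$ rows gives a forest without labels. Its nodes are the columns, its edges are given by $0$-parents, and its pointers are the $j$-parents for $j\ge1$. By Lemma 1, whose proof is elementary, every expansion is a move (M0), (M1) or (M2).

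So for each standard $A<S_{K+2}$, Lemma 9 and conservativity show that $\Pi^1_K\text{-}\mathsf{CA}_0$ proves termination of $A$. The Kleene–Brouwer order of the tree of expansion sequences from $A$ is then a provable recursive well-order of type at least $o(A)$. Hence
$$b_{K+1}\le|\Pi^1_K\text{-}\mathsf{CA}_0|.$$
With (3), and taking the supremum over $K$, this proves **Theorem A**. ∎

*Proof of Corollary B.* The provability statements were just shown. The tree of expansion sequences from $S_{K+2}$ is primitive recursive and has rank $b_{K+1}$. By Proposition 3, $\Pi^1_K\text{-}\mathsf{CA}_0$ does not prove it well-founded. Finally, every proof in $\mathsf Z_2$ is a proof in some $\Pi^1_K\text{-}\mathsf{CA}_0$. ∎

## 8. Patterns of resemblance

We adapt Hunter's labelling argument to $\mathcal R_N$, a possibility mentioned in [H]. For ordinals, $<_0$ means $<$.

**Lemma 10.** Let $\alpha<_{k+1}\beta$ in $\mathcal R_N$, and let $X\subseteq\alpha$ and $Y\subseteq[\alpha,\beta)$ be finite. There is an embedding $y\mapsto y'$ of $X\cup Y$ into $\alpha$, fixing $X$, such that $y<_j\beta$ implies $y'<_j\alpha$ for $y\in Y$ and $j\le k$.

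*Proof.* Let $\chi_0(y)$ be $y=y$. For $j\ge1$, let $\chi_j(y)$ be the $\Pi_j$ formula
$$\forall z\,\big(y<z\wedge\chi_{j-1}(z)\to y\le_jz\big).$$
Call $\chi_j$ *accurate in $\gamma$* if it defines $\{y:y<_j\gamma\}$ there.

If $\chi_{j-1}$ is accurate and unbounded in $\gamma$, then $\chi_j$ is accurate in $\gamma$. This follows from two standard facts about elementarity:

- If $y<_j\gamma$ and $y<z<_{j-1}\gamma$, then $y<_jz$.
- If $y<_jz$ for unboundedly many $z<_{j-1}\gamma$, then $y<_j\gamma$.

Suppose $j<k$ and $\chi_j$ is accurate in both $\alpha$ and $\beta$. For each $x<\alpha$, the ordinal $\alpha$ witnesses $\exists z{>}x\,\chi_j(z)$ in $\beta$. So $\chi_j$ is unbounded in $\alpha$. Unboundedness is $\Pi_{j+2}$, so it holds in $\beta$ as well. By induction, $\chi_0,\dots,\chi_k$ are accurate in both.

The existence of a tuple with the diagram of $Y$ over $X$ that satisfies the required formulas $\chi_j$ is a $\Sigma_{k+1}$ statement. Reflect it from $\beta$ to $\alpha$. ∎

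*Proof of Theorem C.* Put $N=K+1$. A *labelling* of an array with $N$ rows is an increasing assignment of ordinals to its columns that sends $j$-ancestry to $<_{j+1}$.

Suppose $A$ has a labelling with last label $\beta$. We claim that every $A[n]$ has a labelling below $\beta$. This is clear if the expansion only deletes a column.

Otherwise write $A=GBc$. Let $Y$ be the set of labels of $B$, and let $\alpha=\min Y$, so that $\alpha<_{k+1}\beta$. Inductively, suppose $A[n]$ is labelled with the original labels on $G$ and with $Y$ on its last block. Apply Lemma 10, taking $X$ to be the labels before that block. Give $B^n$ the labels $Y'$ and $B^{n+1}$ the labels $Y$. By Lemma 1 this labels $A[n+1]$, which proves the claim.

By transfinite induction, a standard array labelled below $\delta$ has $o(A)\le\delta$. Every $S_{N+1}[n]$ is labelled by a $<_N$-chain below $\kappa_N$. Hence $b_N\le\kappa_N$, and Theorem A completes the proof. ∎
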